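# Stability of the steady states and spontaneous oscillations for run-and-tumble particles with a double-well interaction potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the large-$N$ dynamics of one-dimensional run-and-tumble particles with the pair potential $W(r)=-k_0r^2/2+r^4/4$. Touzo and Le Doussal found that this model has several steady states, and left their stability open. For every tumbling rate $\gamma$, we show that a two-cluster steady state is determined by the fraction of particles in each cluster, that it is nonlinearly stable away from the edge of its domain of existence, and that the intermediate branch of symmetric states is unstable. For small $\gamma$ we prove bistability for $21/2^{5/3}<k_0<15/2^{2/3}$. We also find that the branch with connected support does not remain stable up to its turning point. It first undergoes a parity-breaking Hopf bifurcation, whose threshold we obtain explicitly. Beyond this threshold we construct time-periodic states, with period $\simeq1.07\,\gamma^{-1/3}$, and compute their amplitude. The oscillations come from the delay that particles experience in a bottleneck of the self-consistent force.

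## I. Introduction and main results

### A. Overview

Run-and-tumble particles (RTPs) are a basic model of active motion [2]. When they interact through a smooth pair potential, their large-$N$ densities obey closed equations. These have been used to compute bound states [1,3] and fluctuations around homogeneous states [4].

For a double-well interaction, Touzo and Le Doussal [1] obtained the stationary density in terms of a renormalized parameter $k$. The support is connected for $k<k_c$ and splits in two for $k\ge k_c$, where asymmetric states also exist. At small $\gamma$, they found that three values of $k$ can correspond to one value of $k_0$. On the basis of simulations, they identified the two outer solutions as stable and the intermediate one as unstable. They left a proof as an open problem.

Here we carry out the stability analysis. It establishes the bistability, but it also corrects this picture: part of one outer branch is unstable, and the model has **time-periodic states**. To our knowledge these have not been reported for this model. Mean-field oscillations are known for spiking or excitable units [6,7] and for non-reciprocal interactions [8], and a self-phoretic particle can oscillate through its chemical memory [9]. In the present model the forces are reciprocal and instantaneous, and the tumbles are independent of the positions.

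Several of our tools are borrowed. The reduction of stability to a Volterra equation follows Cormier [5], who treats non-degenerate diffusions; we prove the version needed for telegraphic noise. Periodic states are sought as fixed points of a periodic drive, as in [6]. The angle variable in the bottleneck is that of Ermentrout and Kopell [12]. For passive particles without noise, the stability of two-cluster states was studied in [10], see also [11].

### B. Model and methodology

In the units of [1], the equations of motion are $\dot x_i=-N^{-1}\sum_jW'(x_i-x_j)+\sigma_i$, where each $\sigma_i=\pm1$ flips at rate $\gamma$. We work at $N=\infty$ and in the frame of the center of mass. The densities then obey [1]

$$\partial_t\rho_\sigma=-\partial_x\big[(F+\sigma-\langle\sigma\rangle)\rho_\sigma\big]+\gamma(\rho_{-\sigma}-\rho_\sigma),\qquad F=m_3+kx-x^3,\qquad k=k_0-3m_2 .\tag{1}$$

Here $m_n$ are the moments of $\rho_s=\rho_++\rho_-$, with $m_1=0$, and $\langle\sigma\rangle\propto e^{-2\gamma t}$. A solution is the law of a single RTP moving in the field that this law generates.

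We use the following facts about one RTP in a static field $F$ [1]. Its stationary laws are mixtures of laws carried by the minimal trapping intervals, with one law per interval. There are two such intervals if

$$k\ge k_c=3/2^{2/3},\qquad |m_3|\le m_3^c=(k/k_c)^{3/2}-1,\tag{2}$$

and one otherwise. On each interval,

$$\rho_\pm=\frac{j}{1\pm F},\qquad \frac{j'}{j}=\frac{2\gamma F}{1-F^2}.\tag{3}$$

For symmetric states we write $k_0(k)=k+3m_2(k)$.

Let $d$ be the Wasserstein distance with cost $|x-x'|+|\sigma-\sigma'|$. We call a steady state $\bar\rho$ **stable** if there is a compact neighborhood $U$ of its support, and $C,\beta>0$, such that

$$d(\rho(t),\bar\rho)\le Ce^{-\beta t}\,d(\rho(0),\bar\rho)$$

for all centered initial states supported in $U$ and close enough to $\bar\rho$. No symmetry is imposed on the perturbation. For a two-cluster state, the initial state must have the same fraction $\alpha$ of particles on the right. We call $\bar\rho$ **linearly unstable** if the linearized dynamics has an exponentially growing mode.

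### C. Main results

**Result 1 (any $\gamma>0$).**

- Every steady state is either the symmetric connected state with $k<k_c$, or a two-cluster state satisfying (2).
- A two-cluster state has $1/3<\alpha<2/3$. For given $k_0$ and $\gamma$, it is uniquely determined by $\alpha$. It is stable if $|m_3|<m_3^c$.
- The connected state is stable if $k<0$. It is linearly unstable wherever $dk_0/dk<0$.

In [1], the symmetry of connected states was argued from ergodicity, and the range of $\alpha$ was derived for $\gamma\to0$.

**Result 2 (bistability).** Let $21/2^{5/3}<k_0<k_*:=15/2^{2/3}$. For all small enough $\gamma$, a stable connected state coexists with a stable symmetric two-cluster state.

To describe the end of the connected branch, take $0\le k<k_c$. Let $y$ be the edge of the support, so that the velocity of a $+$ particle is

$$v(x)=1+kx-x^3=(y-x)Q(x),\qquad Q(x)=(x+y/2)^2+\omega^2,\qquad \omega^2=\frac{4-y^3}{4y}.$$

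As $k\to k_c$ one has $y\to Y=2^{2/3}$ and $\omega\to0$. A bottleneck then forms at $x=-y/2$, with a mirror image for the $-$ particles. We define

$$\Gamma=3y^2-k,\qquad \tau=\frac{2\pi}{3y\omega},\qquad \theta=\frac{3\pi\gamma}{y^2\omega^3}.\tag{4}$$

Here $\Gamma$ is the relaxation rate at the edge and $\tau$ is the time needed to cross the bottleneck. The control parameter $\theta$ increases with $k$ and diverges at $k_c$.

**Result 3 (oscillatory instability).** Fix $\epsilon>0$ and $\theta_{\max}<\infty$. For all small enough $\gamma$:

- the connected state is stable if $\theta\le2-\epsilon$;
- it is linearly unstable if $2+\epsilon\le\theta\le\theta_{\max}$, with exactly two growing modes that are odd under parity, and their growth rates are non-real complex conjugates.

The function $k_0(k)$ keeps increasing until $\theta=11+o(1)$. At fixed $\theta$,

$$k_c-k\simeq3\omega^2,\qquad k_*-k_0\simeq(11+2\theta)\,\omega^2,\qquad \omega^2\simeq\Big(\frac{3\pi\gamma}{2^{4/3}\theta}\Big)^{2/3}.\tag{5}$$

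The instability therefore occurs strictly before the turning point:

| | $\theta$ | $k_c-k$ | $k_*-k_0$ |
|---|---|---|---|
| Hopf threshold | $2$ | $4.55\,\gamma^{2/3}$ | $22.8\,\gamma^{2/3}$ |
| Turning point | $11$ | $1.46\,\gamma^{2/3}$ | $16.1\,\gamma^{2/3}$ |

**Result 4 (periodic states).** There is $\eta_0>0$ with the following property. Let $I$ be a compact subinterval of $(0,\eta_0)$ and let $\gamma$ be small enough. For each $k$ such that $\eta:=\theta-2\in I$, Eq. (1) with $k_0=k_0(k)$ has a non-constant periodic solution. Its period $P$ satisfies $\rho_\sigma(x,t+P/2)=\rho_{-\sigma}(-x,t)$, and

$$m_3(t)=6y\omega^2\Big[a\cos\frac{2\pi t}{P}+O(\eta^{3/2})\Big],\qquad P=\tau\Big[1-\frac{47}{66}a^2+o(\eta)\Big],\tag{6}$$

$$a^2=\frac{\eta}{2\pi^2/3+285/44}+o(\eta).\tag{7}$$

In the error terms, $\gamma\to0$ is taken before $\eta\to0$. By (5), these states exist on an interval of $k_0$ of length proportional to $\gamma^{2/3}$. They lie on the unstable side of the threshold, so the bifurcation is supercritical. At threshold, $\tau\simeq1.07\,\gamma^{-1/3}$.

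Result 1 is derived in Sec. II, Results 2 and 3 in Sec. III, and Result 4 in Sec. IV. The constants $C$ may change from line to line.

## II. Steady states at arbitrary tumbling rate

### A. Classification

**One trapping interval.** Suppose that $m_3>0$. Drive two particles with the same noise and from the same point, in the fields $\pm m_3+kx-x^3$. Their difference obeys $\delta\ge0$ and $\dot\delta\ge2m_3-C\delta$, so its time average is bounded below by a positive constant. However, each field has a unique stationary law, and the two laws have means $\pm m_1=0$. This is a contradiction, and $m_3<0$ is excluded in the same way. Hence $m_3=0$, the state is symmetric, and $k<k_c$.

**Two trapping intervals.** Let $r=\sqrt{k/3}$. The function $kx-x^3$ decreases from $2r^3$ to $-2r^3$ on $[r,2r]$, and (2) reads $1+|m_3|\le2r^3$. The two intervals therefore lie in $\pm[r,2r]$. The condition $m_1=0$ gives $1/2<\alpha/(1-\alpha)<2$, that is, $1/3<\alpha<2/3$. We also obtain $6r^2\le k_0\le15r^2$.

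Consider two such states with the same $k_0$, $\gamma$ and $\alpha$, and parameters $r$ and $r'$. The last bound gives $1/2<r/r'<2$. Each cluster contains both orientations with equal weights. We can therefore realize the two states by trajectories $X,X'$ that share the same noise and lie on the same side.

The difference $\delta=X-X'$ satisfies $\mathbb E\delta=0$ and $|\delta|\le r+r'$. Using $k-k'=-3\,\mathbb E[(X+X')\delta]$, we find

$$\frac12\frac{d}{dt}\mathbb E\delta^2=-\mathbb E\Big[\Big(X^2+XX'+X'^2-\frac{k+k'}2\Big)\delta^2\Big]-\frac{(k-k')^2}{6}.$$

Write $X^2+XX'+X'^2=r^2+rr'+r'^2+R$, with $R\ge0$. The right side becomes

$$-\mathbb E[R\delta^2]-\tfrac12(r-r')^2\big[3(r+r')^2-\mathbb E\delta^2\big]\le-\mathbb E[R\delta^2]-(r^2-r'^2)^2 .$$

Averaging over time gives $r=r'$. Then $R\ge3r|\delta|$, so the time average of $\mathbb E|\delta|^3$ vanishes. Both laws are stationary, hence they coincide.

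### B. Stability criterion

Let $\bar\rho$ be a steady state, with field $F$ and stationary trajectory $Z_t$. The derivative of the flow along this trajectory is $J_{s,t}=\exp\int_s^tF'(Z_{t'})\,dt'$. We write $J_t=J_{0,t}$.

For a nearby solution, write the total drift as $F(x)+\sigma+\mu(t)+\kappa(t)x$, and set $u=(\mu,\kappa)^T$. Choose any $\ell>k$ and let $\Phi(x)=(\ell x-x^3,\,3x^2)^T$. Since $m_1=0$, self-consistency reads

$$u(t)+\langle\Phi\rangle_t-\langle\Phi\rangle_{\bar\rho}=(-\langle\sigma\rangle_t,\,0)^T.\tag{8}$$

The linear response of $\langle\Phi\rangle$ to $u$ is described by the $2\times2$ matrices

$$K(t)=\mathbb E\big[J_t\,\Phi'(Z_t)\,(1,\;Z_0)\big],\qquad D(\lambda)=1+\int_0^\infty e^{-\lambda t}K(t)\,dt.\tag{9}$$

**Criterion.** Let $U$ consist of one compact interval around each trapping interval, with both velocities $F\pm1$ pointing strictly inwards at its ends. Assume that, for some $\beta>0$,

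$$\mathbb E_{x,\sigma}J_t\le Ce^{-\beta t}\quad\text{for all }x\in U,\ \sigma=\pm1.\tag{10}$$

If $\det D(\lambda)\ne0$ for $\operatorname{Re}\lambda\ge0$, then $\bar\rho$ is stable.

The proof is given in Appendix A.

Conversely, zeros of $\det D$ give modes of the linearized dynamics. Suppose that $D(\lambda)u_0=0$, with $u_0=(\mu_0,\kappa_0)^T\neq0$ and $\operatorname{Re}\lambda\ge0$. The stationary process

$$\delta_t=\int_{-\infty}^tJ_{s,t}\,(\mu_0+\kappa_0Z_s)\,e^{\lambda(s-t)}ds$$

satisfies

$$\dot\delta+\lambda\delta=F'(Z)\delta+\mu_0+\kappa_0Z,\qquad u_0=-\mathbb E[\Phi'(Z)\delta].\tag{11}$$

Averaging gives $(\lambda+\ell-k)\,\mathbb E\delta=0$, so $\mathbb E\delta=0$. Thus $e^{\lambda t}\delta_t$ is a self-consistent displacement of the particles that leaves the center of mass fixed.

### C. Two-cluster states

If $|m_3|<m_3^c$, the clusters lie in $|x|>r$. We can then choose $U$ on which $F'=k-3x^2<0$. The same is true for the connected state with $k<0$. In both cases (10) is immediate.

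Suppose that $\det D$ has a zero with $\operatorname{Re}\lambda\ge0$. Multiply (11) by $\bar\delta$, take the real part, and average. Stationarity, $\mathbb E\delta=0$ and $\kappa_0=-6\,\mathbb E[Z\delta]$ give

$$\operatorname{Re}\lambda\;\mathbb E|\delta|^2=-\mathbb E\big[(3Z^2-k)|\delta|^2\big]-6\,\big|\mathbb E[Z\delta]\big|^2 .$$

This forces $\delta=0$, hence $u_0=0$, a contradiction. These states are therefore stable for every $\gamma$.

### D. Connected states

For $0<k<k_c$ the flow is expanding near $x=0$, so (10) requires an argument. On $(-y,y)$ define

$$S(x)=\frac{\gamma}{j(x)}\int_x^yz\,\rho_s(z)\,dz,\qquad V_\pm=\frac{S\mp x}{1\pm F}.$$

The function $S$ is even and positive, and $V_-(x)=V_+(-x)$. From (3),

$$S'=-\frac{2\gamma(x+FS)}{1-F^2}=\gamma(V_+-V_-).$$

It follows that

$$(F+\sigma)V_\sigma'+\gamma(V_{-\sigma}-V_\sigma)+F'V_\sigma=-1.\tag{12}$$

Clearly $V_+>0$ for $x\le0$. For $x>0$, the function $j(S-x)$ has derivative $-j[1+2\gamma x/(1-F)]<0$ and vanishes at $y$, so again $V_+>0$. L'Hôpital's rule gives $V_+(-y)=y$ and $V_+(y)=(1+\gamma y)/(\gamma+\Gamma)$. Hence $V$ is bounded above and below by positive constants.

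By (12), $e^{t/\max V}J_t\,V_{\sigma_t}(Z_t)$ is a supermartingale. This proves (10) on $[-y,y]$. Outside this interval $F'\le-\Gamma$, and the Markov property extends (10) to any $U=[-L,L]$ with $L>y$.

We now choose $\ell=3y^2$. By parity, $D$ is diagonal. Its odd and even entries are

$$D_o=1+\int_0^\infty e^{-\lambda t}\,\mathbb E\big[3(y^2-Z_t^2)J_t\big]dt,\qquad D_e=1+\int_0^\infty e^{-\lambda t}\,\mathbb E\big[6Z_tJ_tZ_0\big]dt.\tag{13}$$

The response formula (A2), applied to a constant $\kappa$, gives

$$D_e(0)=1+3\frac{dm_2}{dk}=\frac{dk_0}{dk}.\tag{14}$$

Since $D_e(+\infty)=1$, there is a real positive zero whenever $dk_0/dk<0$. This completes Result 1.

## III. Small tumbling rate

### A. The characteristic functions

Define $H(s)=2\sin^2\pi s$ on $[0,1]$, with $H=0$ elsewhere. Its Laplace transform is

$$h(z)=\frac{4\pi^2(1-e^{-z})}{z(z^2+4\pi^2)}.$$

We show that as $\gamma\to0$,

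$$D_o(\lambda)=1+\theta h(\lambda\tau)+o(1),\qquad D_e(\lambda)=1+\frac{6y^2}{\lambda+\Gamma}-\frac\theta3\,h(\lambda\tau)+o(1),\tag{15}$$

uniformly for $\operatorname{Re}\lambda\ge0$, $0\le k<k_c$ and $\theta\le\theta_{\max}$.

Both kernels in (13) have the form $\mathbb E[f_1(Z_t)J_tf_0(Z_0)]$, and we estimate them in $L^1(dt)$. It suffices to consider sequences along which $k$ and $\theta$ converge. The bound on $\theta$ implies $\gamma/\omega^2\to0$ and $\gamma\tau\to0$.

**Stationary density.** Let $t(x)=\int_{-y}^xdz/v(z)$, which is at most $\pi/[\omega(y-x)]$. Equation (3) gives

$$j(x)=c\,\gamma\,e^{-\gamma t(x)-\gamma t(-x)}.$$

The normalization $\int j\,dx/v=1/2$, written in the variable $t(x)$, implies $1\le2c\le e^{2\gamma t(0)}$. Hence $j\le C\gamma$ everywhere, and $j=\frac\gamma2(1+o(1))$ uniformly away from $\pm y$.

**Trajectories that tumble.** Let $\phi_t$ be the flow of $v$. During a $+$ run started at $x$, one has $J_t=v(\phi_tx)/v(x)$, so that

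$$\int_0^\infty J_t\,dt=\frac{y-x}{v(x)}=\frac1{Q(x)}\le\frac1{\omega^2}.$$

The mirror statement holds for a $-$ run. Integrate over the durations of the runs, starting with the last one. Trajectories with $n$ tumbles then contribute to the $L^1$ norm at most

$$C\Big(\frac{\gamma}{\omega^2}\Big)^n\int\frac{\rho_+}{Q}\,dx\le C\Big(\frac{\gamma}{\omega^2}\Big)^n(1+\theta).$$

Here we used $Q\ge1/4$ for $x\ge0$, and $\rho_+\le C\gamma/Q$ for $x<0$. The sum over $n\ge1$ tends to zero. By symmetry, the term without tumbles is

$$2e^{-\gamma t}\int\rho_+(x)\,f_0(x)\,f_1(\phi_tx)\,J_t\,dx.\tag{16}$$

**The region $x\ge0$.** Here $2\rho_+$ converges weakly to a unit mass at $y$. The bound $Q\ge1/4$ gives $J_t\le Ce^{-t/4}$. By dominated convergence, this part of (16) tends to $f_0(y)f_1(y)e^{-\Gamma t}$ in $L^1$.

**The region $x<0$.** This part has norm $O(\theta)$, so we may assume that $\theta$ has a positive limit. Then $\omega\to0$ and $y\to Y$. Change variables to $z=\phi_tx$ and $s=t/\tau$. The weight in (16) becomes

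$$G(z,s)=2\tau e^{-\gamma\tau s}\,\big(\rho_+\mathbf 1_{(-y,0)}\big)(\phi_{-\tau s}z)\ \ge0,$$

and its total mass satisfies

$$\iint G\,dz\,ds\le2\int_{-y}^0\frac{j\,dx}{(y-x)Q^2}=\frac{Y\theta}{9}+o(1).\tag{17}$$

Fix $z\in(-Y/2,Y)$ and $s\in(0,1)$. The travel time from $-y/2+\omega\xi$ to $z$ is $\frac\tau\pi[\operatorname{arccot}\xi+o(1)]$. Hence

$$\phi_{-\tau s}z=-\frac y2+\omega\,[\cot\pi s+o(1)].$$

At this point $v\simeq3y\omega^2/(2\sin^2\pi s)$ and $j\simeq\gamma/2$, which gives $G\to\frac{2\theta}{27}H(s)$.

The integral of this limit over $(-Y/2,Y)\times(0,1)$ is $Y\theta/9$, which exhausts the bound (17). By Scheffé's lemma, the convergence holds in $L^1$ and no mass remains elsewhere. This part of (16) is therefore

$$\frac{2\theta}{27}\,f_0(-Y/2)\int_{-Y/2}^Yf_1(z)\,dz\;\frac{H(t/\tau)}{\tau},$$

up to $o(1)$ in $L^1$. Since $Y^3=4$, the prefactor of $H/\tau$ equals $\theta$ for $(f_0,f_1)=(1,\,3y^2-3x^2)$, and $-\theta/3$ for $(f_0,f_1)=(x,6x)$. This proves (15).

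### B. Location of the zeros

For $\operatorname{Re}\lambda\ge0$ we have $|h|\le1$ and $\operatorname{Re}\,(\lambda+\Gamma)^{-1}\ge0$. Thus, for small $\gamma$, $D_e$ has no zero when $\theta\le2$.

For the odd sector, note that

$$h(2\pi i\nu)=e^{-i\pi\nu}\frac{\sin\pi\nu}{\pi\nu(1-\nu^2)}.$$

For real $\nu$, this is real only when $\nu$ is an integer. It then equals $1$ at $\nu=0$, $-1/2$ at $\nu=\pm1$, and $0$ otherwise. So $1+\theta h(z)$ vanishes on the imaginary axis only for $\theta=2$ and $z=\pm2\pi i$. Near $\nu=1$,

$$h(2\pi i\nu)=-\frac12+\Big(\frac34+\frac{i\pi}2\Big)(\nu-1)+O\big((\nu-1)^2\big).\tag{18}$$

The zero at $2\pi i$ therefore moves with $dz/d\theta=2\pi i/(3+2\pi i)$, which has a positive real part.

There are no zeros in the right half-plane for $\theta<1$, and none can come from infinity, where $h\to0$. Hence $1+\theta h$ has no zero in this half-plane for $\theta<2$, and exactly two for $\theta>2$. Rouché's theorem and (15) transfer this count to $D_o$. The zeros are not real, since $h>0$ on the real axis. Together with the criterion of Sec. II B, this gives the two statements of Result 3.

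### C. Relation between $k$ and $k_0$, and bistability

By (14) and (15), $dk_0/dk=(11-\theta)/3+o(1)$ whenever $\theta$ is bounded away from zero. The derivative is also positive when $\theta$ is small. This locates the turning point at $\theta=11$. Next,

$$y^2-m_2=2\int_{-y}^y\frac{(y+x)\,j}{Q}\,dx=O(\gamma/\omega).$$

At fixed $\theta$, this integral is $\simeq\pi y\gamma/(2\omega)\simeq2\theta\omega^2/3$. Expanding $k=y^2-1/y$ near $Y$ gives $k\simeq k_c-3\omega^2$ and $k+3y^2\simeq k_*-11\omega^2$. These relations yield (5).

Now fix $k_0$ as in Result 2. On compact subsets of $[0,k_c)$, the function $k_0(k)$ tends to $k+3y^2$, which ranges from $3$ to $k_*$. By continuity, there is a connected solution with $k$ bounded away from $k_c$. For this solution $\theta\to0$, so it is stable.

For $k>k_c$, the second moment tends to the mean of the squares of the inner and outer edges [1]. The resulting limit of $k_0(k)$ tends to $21/2^{5/3}$ as $k\downarrow k_c$, and to infinity as $k\to\infty$. Hence there is also a symmetric solution with $k>k_c$. It is stable by Result 1, which proves Result 2.

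## IV. Time-periodic states

### A. Reduction to a delay equation

Take $\theta\in[2,3]$ and $|\nu-1|\le1/2$. Let $p(\varphi)$ be a continuous $2\pi$-periodic function with $\|p\|_\infty\le1/2$. Denote by $p_o$ and $p_e$ its parts made of odd and even harmonics. We drive a single RTP with

$$\mu=\tfrac32y\omega^2p_o(\varphi),\qquad\kappa=-3\omega^2p_e(\varphi),\qquad\varphi=2\pi\nu t/\tau.\tag{19}$$

**A single run.** For a $+$ particle, set $x=-y/2-\omega\cot(\chi/2)$ and $s=t/\tau$. In the window $|x+y/2|\le\sqrt\omega$, the equation of motion becomes

$$\frac{d\chi}{ds}=2\pi\big[1+p(2\pi\nu s)\sin^2(\chi/2)\big]+O(\sqrt\omega).\tag{20}$$

The ends of the window are at distance $O(\sqrt\omega)$ from $\chi=0$ and $\chi=2\pi$. The rest of the journey, up to a distance $\sqrt\omega$ from $y$, takes a time $O(\omega^{-1/2})=o(\tau)$.

Drop the error term in (20). Let $\mathcal T[p](\varphi)$ be the time $s$ needed to go from $\chi=0$ to $\chi=2\pi$, for a passage that ends at phase $\varphi$. Since $d\chi/ds\ge\pi$, we have $\mathcal T\le2$, and $\mathcal T$ is uniformly Lipschitz in $\varphi$. By the implicit function theorem, $\mathcal T$ is $C^1$ in $(p,\nu)$ for the uniform norm.

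By Gronwall's inequality, a run that started at $-y+o(1)$ a time $s\tau$ ago is now at $-y/2+o(1)$ if $0<s<\mathcal T$, and at $y+o(1)$ if $s>\mathcal T$. This holds uniformly in $p$ and $\nu$, for $s$ away from $0$ and $\mathcal T$. The $-$ particles obey the mirror statements, with $\varphi$ shifted by $\pi$.

After a time $4\tau$, any run started in $[-2,2]$ is exponentially close in $\tau$ to the trajectory

$$x_\pm(t)=\pm y+\int_0^\infty e^{-\Gamma t'}(\mu\pm y\kappa)(t-t')\,dt'+O(\omega^4).$$

**The driven state.** The spatial derivative of the drift is at most $2$ everywhere, and at most $-1$ near $\pm y$. A run of duration $t_r$ thus has Lipschitz constant at most $e^{12\tau-t_r}$. The mean of this exponent, $12\tau-1/\gamma$, is negative for small $\gamma$.

By the law of large numbers, trajectories started in the remote past converge almost surely, uniformly in $(p,\nu)$. Their limit defines a periodic law, which depends continuously on $(p,\nu)$. By uniqueness, it has the half-period symmetry stated in Result 4.

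To compute its moments, we condition on the time since the last tumble. This time is shorter than $4\tau$ with probability $O(\gamma\tau)$, where $\gamma\tau=2y\theta\omega^2/9$. In that case, the previous run was longer than $4\tau$ with probability $1-o(1)$, and so ended at $\mp y+o(1)$. For smooth $f$, we obtain

$$\langle f\rangle_t=\frac12\sum_\pm\Big\{f(x_\pm(t))+\gamma\tau\,\mathcal T_\pm\,\big[f(\mp y/2)-f(\pm y)\big]\Big\}+o(\omega^2),$$

with $\mathcal T_+=\mathcal T(\varphi)$ and $\mathcal T_-=\mathcal T(\varphi+\pi)$. Let $\mathcal S$ denote convolution with $6y^2e^{-\Gamma t}$. The two components of $\Phi$ then give

$$\langle\Phi_1\rangle_t=-3y\theta\omega^2\,\mathcal T_o+o(\omega^2),\qquad\langle\Phi_2\rangle_t-\langle\Phi_2\rangle_{\bar\rho}=\mathcal S\kappa-2\theta\omega^2(\mathcal T_e-1)+o(\omega^2).\tag{21}$$

**Self-consistency.** Suppose that the driven state satisfies (8), with $\langle\sigma\rangle=0$. Then $\dot m_1=(\kappa-\Gamma)m_1$, and periodicity forces $m_1=0$. The state therefore solves (1), with $m_3=\mu$.

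Condition (8) is equivalent to $p=\mathcal G_\gamma(p,\nu)$, where

$$\mathcal G_\gamma=-\frac{2\langle\Phi_1\rangle_t}{3y\omega^2}+\frac{(1+\mathcal S)^{-1}\big[\langle\Phi_2\rangle_t-\langle\Phi_2\rangle_{\bar\rho}-\mathcal S\kappa\big]}{3\omega^2}.$$

For each $\gamma$ this map is continuous. It is also compact, because the moments and $\mathcal S\kappa$ are uniformly Lipschitz in time.

The operator $(1+\mathcal S)^{-1}$ is the identity minus convolution with $6y^2e^{-(\Gamma+6y^2)t}$, so its norm is at most $2$. On functions that are uniformly Lipschitz in $\varphi$, it tends to multiplication by the limit of $\Gamma/(\Gamma+6y^2)$, which is $3/11$. By (21), $\mathcal G_\gamma$ converges uniformly to

$$\mathcal G(p,\nu)=2\theta\,\mathcal T_o[p]-\frac{2\theta}{11}\big(\mathcal T_e[p]-1\big).\tag{22}$$

The equation $p=\mathcal G(p,\nu)$ exhibits the mechanism. The passage time responds to the force with a mean delay $\tau/2$. The odd feedback is negative, with gain $\theta$, and the even feedback is positive, with gain $\theta/11$. At frequency $2\pi/\tau$ the delay reverses the sign of the response and halves its size. The odd mode thus becomes unstable at $\theta=2$, well before the even mode does at $\theta=11$.

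### B. Expansion near the threshold

Consider the trigonometric polynomial

$$p_a=4a\cos\varphi+2a^2\big(w_0+w_2e^{2i\varphi}+\bar w_2e^{-2i\varphi}\big),$$

with $\nu-1=O(a^2)$. In Appendix B we show that the Fourier coefficients of $\mathcal T[p_a]$ are

$$\begin{aligned}\mathcal T_0&=1-a^2\big(w_0+\tfrac34\big)+O(a^3),\qquad\mathcal T_2=\tfrac14(1-i\pi)a^2+O(a^3),\\ \mathcal T_1&=-a\,h(2\pi i\nu)+\Lambda a^3+O(a^4),\\ \Lambda&=-\frac{\pi^2}6-\frac{15}{16}+\frac{i\pi}4+\Big(\frac{i\pi}2-\frac34\Big)w_0+\frac{w_2}2 .\end{aligned}\tag{23}$$

The remaining harmonics sum to $O(a^3)$. At $\theta=2$, the even part of $p=\mathcal G$ holds at order $a^2$ if

$$w_0=\frac16,\qquad w_2=-\frac{1-i\pi}{22}.$$

With this choice,

$$\Lambda=-\frac{\pi^2}6-\frac{191}{176}+\frac{47\pi}{132}\,i .$$

To leading order, the first harmonic requires $1/\theta+h(2\pi i\nu)=\Lambda a^2$. Set $\theta=2+\eta$, $a^2=\eta a'$ and $\nu=1+\eta\nu'$. Using (18), this becomes

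$$-\frac14+\Big(\frac34+\frac{i\pi}2\Big)\nu'-\Lambda a'=0.\tag{24}$$

This is an invertible real linear system. Its solution is

$$a'_*=\Big(\frac{2\pi^2}3+\frac{285}{44}\Big)^{-1}>0,\qquad\nu'_*=\frac{47}{66}\,a'_* .$$

### C. Existence of an exact solution

We look for $p=p_a+q$, where $q$ has no first harmonic and $\|q\|_\infty\le C_1\eta^{3/2}$. The pair $(a',\nu')$ ranges over a small closed disc centered at $(a'_*,\nu'_*)$. Since $\mathcal T$ is $C^1$,

$$\mathcal G(p_a+q,\nu)=\mathcal G(p_a,\nu)+\mathcal G'q+o(\eta^{3/2}),$$

where $\mathcal G'$ is the derivative at $p=0$, $\nu=1$, $\theta=2$. Because $h(2\pi in)=0$ for $|n|\ge2$, the function $\mathcal G'q$ is simply $2/11$ times the mean of $q$.

Let $\Pi$ remove the first harmonic. The equation $p=\mathcal G_\gamma(p,\nu)$ splits into two parts. The first is

$$q=(1-\mathcal G')^{-1}\,\Pi\big[\mathcal G_\gamma(p_a+q,\nu)-p_a-\mathcal G'q\big].\tag{25}$$

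By Sec. IV B, the right side has norm at most $C\eta^{3/2}+o(\eta^{3/2})+C\|\mathcal G_\gamma-\mathcal G\|_\infty$, with $C$ independent of $C_1$.

The second part is the first harmonic. After division by $-2\theta a\eta$, it is Eq. (24) up to a continuous error. We can therefore write it as

$$(a',\nu')=(a'_*,\nu'_*)+o(1)+O\big(\eta^{-3/2}\|\mathcal G_\gamma-\mathcal G\|_\infty\big),\tag{26}$$

where $o(1)$ refers to $\eta\to0$.

Choose $C_1=2C$, then $\eta$ small, and then $\gamma$ small. The last choice can be made uniformly for $\eta\in I$. The right sides of (25) and (26) now define a continuous compact map of a closed, bounded, convex set into itself. By Schauder's theorem it has a fixed point, which is an exact periodic solution of (1). Equations (19) and (26), with $P=\tau/\nu$, give (6) and (7). This proves Result 4.

## V. Conclusion

The non-uniqueness found in [1] is a true bistability of the large-$N$ dynamics at small $\gamma$. The two-cluster states are stable because each cluster lies in a contracting region of the force. The connected state behaves differently. Its bottlenecks introduce a long delay, which destabilizes it before the turning point and produces periodic states. The stationary relation $k_0(k)$ gives no sign of this instability.

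For $\gamma=0.01$, the leading-order formula (5) places the threshold at $k_0\approx8.4$ and the turning point at $k_0\approx8.7$. This is consistent with the connected state observed at $k_0=8$ in [1].

Several questions remain open. Our stability results are local and concern $N=\infty$, and Results 2–4 do not give an explicit upper bound on $\gamma$. The supercritical direction suggests that the periodic states are attracting, but we have not proved this. We have also not determined the stability of the short portion of the connected branch, very close to $k_c$, on which $k_0(k)$ increases again. Finally, it would be interesting to know whether, at intermediate $\gamma$, the oscillations extend to parameters for which no steady state is stable.

## Appendix A: Proof of the stability criterion

For small $\|u\|_\infty$, the set $U$ remains invariant. Over a time $t-s$, the trajectory and its derivative $J^u_{s,t}$ differ from their values at $u=0$ by at most $C\|u\|_\infty e^{C(t-s)}$.

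By (10), there is $t_0$ such that $\mathbb E_{x,\sigma}J_{t_0}\le1/4$ on $U$. For small $u$ we then have $\mathbb E_{x,\sigma}J^u_{s,s+t_0}\le1/2$. By the Markov property, (10) holds for the driven process, with a smaller $\beta$.

For smooth $f$, let $\psi^u_{s,t}(x,\sigma)$ be the mean of $f$ at time $t$, starting from $(x,\sigma)$ at time $s$. Then $\partial_x\psi^u_{s,t}=\mathbb E[J^u_{s,t}\,\partial_xf]$. After decreasing $\beta$ again, there is $c_0>0$ such that

$$\begin{aligned}|\partial_x\psi^u_{s,t}|+|\psi^u_{s,t}(x,+)-\psi^u_{s,t}(x,-)|&\le Ce^{-\beta(t-s)},\\ |\partial_x\psi^u_{s,t}-\partial_x\psi^0_{s,t}|&\le C\|u\|_\infty^{c_0}\,e^{-\beta(t-s)}.\end{aligned}\tag{A1}$$

To bound the difference between orientations, run two copies independently until their orientations agree, which happens at rate $2\gamma$. Afterwards, give them the same noise and use the gradient bound. The second line follows by interpolating between the finite-time bound and the exponential bound.

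Since $\bar\rho$ is stationary for $u=0$, differentiating $\langle\psi^u_{s,t}\rangle_{\bar\rho}$ with respect to $s$ gives the exact formula

$$\langle f\rangle_t-\langle f\rangle_{\bar\rho}=\int\psi^u_{0,t}\,d\big(\rho(0)-\bar\rho\big)+\int_0^t\big\langle(\mu(s)+\kappa(s)x)\,\partial_x\psi^u_{s,t}\big\rangle_{\bar\rho}\,ds.\tag{A2}$$

Let $d_0=d(\rho(0),\bar\rho)$. The two laws give the same mass to each component of $U$. By (A1), the first term is therefore at most $Cd_0e^{-\beta t}$. Taking $f=\Phi$ and using (8), we obtain

$$u+K*u=e,\qquad|e(t)|\le Cd_0e^{-\beta t}+C\sup_{[0,t]}|u|^{c_0}\int_0^te^{-\beta(t-s)}|u(s)|\,ds.$$

The matrix $D$ is analytic for $\operatorname{Re}\lambda>-\beta$ and tends to the identity at infinity. Hence $\det D\ne0$ for $\operatorname{Re}\lambda\ge-\beta_1$, with some $\beta_1\in(0,\beta)$.

The Paley–Wiener theorem [13, Ch. 2, Theorem 4.1] states that an integrable matrix kernel has an integrable resolvent if $\det(1+\hat K)$ does not vanish in the closed right half-plane. We apply it to $e^{\beta_1t}K(t)$. For $n(t)=\sup_{s\le t}e^{\beta_1s}|u(s)|$, it gives

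$$n(t)\le Cd_0+Cn(t)^{1+c_0}.$$

The function $n$ is continuous and $n(0)\le Cd_0$. For small $d_0$, it follows that $n(t)\le2Cd_0$ at all times, so $u$ remains small. Inserting this bound in (A2) and taking the supremum over smooth 1-Lipschitz $f$ gives $d(\rho(t),\bar\rho)\le Cd_0e^{-\beta_1t}$.

## Appendix B: Expansion of the passage time

We follow (20) backwards from the exit. Set $\xi=2\pi-\chi$, and write the elapsed time, in units of $\tau/2\pi$, as $\xi+\zeta(\xi)$. With $g=1-\cos\xi$ and $w(\xi)=p(\varphi-\nu\xi)/2$,

$$\zeta'=\frac{1}{1+w(\xi+\zeta)\,g}-1,\qquad\zeta(0)=0,\qquad\mathcal T=1+\frac{\zeta(2\pi)}{2\pi}.$$

For the trigonometric polynomial $p_a$, the solution is analytic in $a$ and $\nu$. Expanding in powers of $w$ gives

$$\zeta_1'=-wg,\qquad\zeta_2'=-w'g\zeta_1+w^2g^2,$$

$$\zeta_3'=-w'g\zeta_2-\tfrac12w''g\zeta_1^2+2ww'g^2\zeta_1-w^3g^3 .$$

The first equation multiplies the $n$-th harmonic of $p/2$ by $-h(2\pi in\nu)$. In the nonlinear terms we may set $\nu=1$. All integrals below run over $[0,2\pi]$ unless indicated.

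**Second order.** Let $E=e^{i\xi}$, $A=ae^{i\varphi}$ and $w=AE^{-1}+\bar AE$. Define

$$b=\frac gE,\qquad B=\int_0^\xi b=-\frac\xi2+i\Big(E^{-1}-\frac{E^{-2}}4-\frac34\Big).$$

Then $\zeta_1=-AB-\bar A\bar B$ and $\zeta_2=A^2B_2+|A|^2B_0+\bar A^2\bar B_2$, where

$$B_2'=b^2-ibB,\qquad B_0'=2g^2+i\bar bB-ib\bar B .$$

We have $B(2\pi)=-\pi$, $\int b^2=\pi/2$, $\int g^2=3\pi$ and $\int\bar bB=\pi^2/2+15i\pi/4$. Therefore

$$B_2(2\pi)=\frac\pi2(1-i\pi),\qquad B_0(2\pi)=-\frac{3\pi}2 ,$$

which gives $\mathcal T_2$ and $\mathcal T_0$ in (23).

**Third order.** The coefficient of $A^2\bar A$ in $\zeta_3'$ is

$$ibB_0-i\bar bB_2+\tfrac12(B^2\bar B)'+2ib^2\bar B-3b^2\bar b .$$

Integrating the first two terms by parts, its integral becomes

$$2i\pi^2+\int\big(\bar bB^2-2ig^2B+3ib^2\bar B-3b^2\bar b\big).$$

The four integrals are

$$\int\bar bB^2=-\frac{\pi^3}3-\frac{15i\pi^2}4+\frac{105\pi}{16},\qquad\int g^2B=-\frac{3\pi^2}2-\frac{35i\pi}8,$$

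$$\int b^2\bar B=-\frac{\pi^2}4+\frac{175i\pi}{48},\qquad\int b^2\bar b=-\frac{15\pi}4 .$$

The total is $-\pi^3/3+i\pi^2/2-15\pi/8$.

**Cross terms.** Two further contributions to the first harmonic come from $\zeta_2$. The pair $AE^{-1}$ and $a^2w_0$ gives

$$Aa^2w_0\int\big[-ib\,(\xi-\sin\xi)+2g^2E^{-1}\big]=Aa^2w_0\Big(i\pi^2-\frac{3\pi}2\Big).$$

The pair $\bar AE$ and $A^2w_2E^{-2}$ gives, after an integration by parts,

$$Aa^2w_2\int\Big[3i\bar b\int_0^\xi gE^{-2}+2g^2E^{-1}\Big]=Aa^2w_2\,(5\pi-4\pi)=\pi Aa^2w_2 .$$

Adding the three contributions and dividing by $2\pi$ yields $\Lambda$ in (23).

## References

[1] L. Touzo and P. Le Doussal, *Non-uniqueness of the steady state for run-and-tumble particles with a double-well interaction potential*, arXiv:2510.07212.

[2] J. Tailleur and M. E. Cates, Phys. Rev. Lett. **100**, 218103 (2008).

[3] L. Touzo and P. Le Doussal, *Run-and-tumble particles with 1D Coulomb interaction: the active jellium model and the non-reciprocal self-gravitating gas*, arXiv:2502.09466.

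[4] L. Touzo, P. Le Doussal and G. Schehr, *Density and current fluctuations for run-and-tumble particles with and without interactions*, arXiv:2611.03187.

[5] Q. Cormier, *On the stability of the invariant probability measures of McKean–Vlasov equations*, arXiv:2201.11612.

[6] Q. Cormier, E. Tanré and R. Veltz, *Hopf bifurcation in a mean-field model of spiking neurons*, arXiv:2008.11116.

[7] E. Luçon and C. Poquet, *Emergence of oscillatory behaviors for excitable systems with noise and mean-field interaction, a slow-fast dynamics approach*, arXiv:1802.06410.

[8] B. Gess and P. Nikolaev, *Long-time behaviour and bifurcation analysis of a non-reciprocal two-species aggregation-diffusion system on the torus*, arXiv:2611.04655.

[9] L. Anderson and D. S. Dean, *Self-phoretic oscillatory motion in a one-dimensional channel*, arXiv:2602.15657.

[10] K. Fellner and G. Raoul, *Stable stationary states of non-local interaction equations*, Math. Models Methods Appl. Sci. **20**, 2267 (2010).

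[11] J. H. M. Evers and T. Kolokolnikov, *Metastable states for an aggregation model with noise*, arXiv:1604.00735.

[12] G. B. Ermentrout and N. Kopell, SIAM J. Appl. Math. **46**, 233 (1986).

[13] G. Gripenberg, S.-O. Londen and O. Staffans, *Volterra Integral and Functional Equations* (Cambridge University Press, 1990).
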